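\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\der}{\partial}
\newcommand{\gve}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gth}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Superhydrodynamics with vorticity and a general equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every perfect fluid with $|p|<\gve$ and a sound speed between zero and that of light, we construct a ghost-free two-derivative theory with linear $N=1$ supersymmetry in four dimensions. We prove that its solutions converge to any given smooth periodic flow of the supersymmetric fluid, with arbitrary vorticity and entropy, and to all orders in the fermions.
\end{abstract}

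\maketitle

\noindent
The motion of a perfect fluid follows from an action principle once the momentum per particle is written in terms of Clebsch potentials \cite{schutz}; this formulation and its extensions are reviewed in \cite{jnpp}. Supersymmetric fluids are known for non-relativistic flow \cite{jp,sneg}. In four-dimensional Minkowski space, Nyawelo, van Holten and Groot Nibbelink \cite{nhg1} constructed a two-derivative model with linear, off-shell supersymmetry. Its bosonic sector describes potential flow, and takes the perfect-fluid form, with $p=\gve$, on a restricted set of solutions. K\"ahler potentials for the vorticity were added in \cite{nhg2}. There the fluid regime lies where the kinetic terms of these potentials vanish, one field equation survives as an extra constraint on the flow, and the equation of state remains $p=\gve$. The superfield action of \cite{gms} allows any barotropic equation of state, but contains higher derivatives.

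A second line of work starts from the fact that a fluid breaks supersymmetry spontaneously. It therefore carries a Goldstone fermion, the phonino, with speed $|p|/\gve$ \cite{ls,ky}. Hoyos, Keren-Zur and Oz \cite{hko} coupled this fermion to a general barotropic fluid through the Volkov-Akulov vierbein \cite{va}. The vorticity is then unrestricted, but the theory is an effective one and supersymmetry is non-linear. To our knowledge, it has not been shown that such fluids arise from a ghost-free theory with linear supersymmetry. Here we show that they do.

Our main result is a superfield action, together with a convergence theorem for its solutions. Let the energy density $\gve(\rho,s)$ be a smooth function of the density $\rho>0$ and the entropy per particle $s$, on an open set whose lines of constant $s$ are intervals. Write $w=\gve_\rho$ for the enthalpy per particle, $p=\rho w-\gve$ for the pressure, and $v^2=\rho w_\rho/w$ for the squared sound speed. We assume only that
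\begin{equation}
|p|<\gve,\qquad 0<v^2<1 .
\label{eos}
\end{equation}
Then $C=\rho/w$ is positive, and $\der\ln C/\der\ln\rho=1-v^2>0$, so that $(C,s)$ can serve as state variables. The function $U(C,s)=\frac12(\gve-p)$ is positive and obeys $dU=\frac12w^2dC+\gve_s\,ds$. Hence
\begin{equation}
U_C=\tfrac12w^2,\qquad U_s=\gve_s,\qquad CU_{CC}=\frac{w^2v^2}{1-v^2}>0,\qquad p=CU_C-U .
\label{U}
\end{equation}
The theory contains chiral superfields $\Lambda$, $Y$ and $Z^I$, $I=1,\dots,4$, and a small parameter $\ell>0$. In the conventions of \cite{wb} its action is
\begin{equation}
S=\int d^4x\left[\int d^4\gth\,\cK+\Big(\int d^2\gth\,Y+{\rm c.c.}\Big)\right],\qquad
\cK=\frac{\ell^2}{2}\,C+h(C,s)\,\bar YY-\frac{k(C,s)}{\ell^2}\,(\bar YY)^2 ,
\label{S}
\end{equation}
where $C$ and $s$ stand for the real superfields
\begin{equation}
C=e^{c},\qquad c=\frac{1}{\ell}\left(\Lambda+\bar\Lambda+\bar Z Z\right),\qquad s=\tfrac12\left(Z^4+\bar Z^4\right).
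\end{equation}
Sums over $I$ are implied. With a subscript $c$ denoting $C\der_C$, we take
\begin{equation}
h=1/U,\qquad m^2\equiv4kU^2-w^2\,(h_c+h_{cc})>0 ;
\label{hk}
\end{equation}
any smooth function $k$ obeying this inequality will do.

The fluid described by (\ref{S}) has scalar fields $C$, $N=\im\Lambda$ and $z^I$, with $s=\re z^4$, and a phonino $\gl$. Its lagrangean is
\begin{equation}
\cL_f=\det A\left[-\tfrac12\,C\,\hat\pi^2-U(C,s)\right],\qquad
A_\mu{}^a=\delta_\mu^a+i\gl\sigma^a\der_\mu\bar\gl-i\der_\mu\gl\,\sigma^a\bar\gl ,
\label{Lf}
\end{equation}
where
\begin{equation}
\pi_\mu=\der_\mu N+\im(\bar z\,\der_\mu z),\qquad \hat\pi_a=(A^{-1})_a{}^\mu\,\pi_\mu .
\end{equation}
This is the Clebsch form of the fluid of \cite{hko}, extended to variable entropy. We work on $M=[0,t_*]\times T^3$, with spatial periods $2\pi$. The field $N$ may contain a term linear in the spatial coordinates, as only its gradient enters. Fields take values in a Grassmann algebra with an arbitrary finite number of generators, and their purely numerical part is called the body. Given a configuration of (\ref{S}), we define its \emph{covariant fields} as follows: $\gl(x)$ solves $D_\alpha Y(x,\gl,\bar\gl)=0$, and $(C,N,z)$ are the values of the corresponding superfields at $\gth=\gl(x)$. The theorem reads:

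\medskip\noindent
\emph{Let $(C,N,z,\gl)$ be any smooth solution of (\ref{Lf}) on $M$, with the body of $\pi^\mu$ future-directed. For all sufficiently small $\ell$, the theory (\ref{S}) has an exact smooth solution on the whole of $M$ whose covariant fields differ from $(C,N,z,\gl)$ by $O(\ell)$, uniformly on $M$ and with all derivatives. Every smooth solution of the relativistic Euler equations on $M$ is the body of a solution of (\ref{Lf}), for which the initial value of $\gl$ can be chosen freely.}
\medskip

Several ingredients of (\ref{S}) are known. The term $\frac12\ell^2C$ is the extremum of $\frac12\ell^2[{\cal V}c-{\cal V}\ln{\cal V}+{\cal V}]$ over a real superfield ${\cal V}$. Without $Y$ and $Z$ we therefore recover the model of \cite{nhg1} with $G(C)\propto1/C$, and the coupling of $Z$ is that of \cite{nhg2}. A field $Y$ with a linear superpotential and a stabilizing quartic term is a standard way to generate a prescribed potential \cite{klr}. That a heavy radial scalar produces the pressure of a potential flow is also known \cite{br,mn}, and a convergence proof for the power-law Klein-Gordon equation was given in \cite{salvi}. What we add is the identification (\ref{hk}), a scaling under which the complete supersymmetric theory has a regular limit, and the proof of convergence including the fermions.

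In components, (\ref{S}) is a K\"ahler $\sigma$-model with scalars $\phi^i=(\Lambda,z^I,Y)$, fermions $\chi^i=(\chi_\Lambda,\eta^I,\psi)$, auxiliary fields $F^i=(F_\Lambda,F_z^I,F)$, and superpotential $P=Y$. Eliminating the auxiliary fields gives \cite{wb}
\begin{equation}
\cL=-g_{i\bar\jmath}\,\der\phi^i\!\cdot\der\bar\phi^j-ig_{i\bar\jmath}\,\bar\chi^j\bar\sigma^\mu{\cal D}_\mu\chi^i
-\tfrac12\left(P_{;ij}\,\chi^i\chi^j+{\rm c.c.}\right)-g^{i\bar\jmath}P_i\bar P_{\bar\jmath}
+\tfrac14R_{i\bar\jmath k\bar l}\,\chi^i\chi^k\,\bar\chi^j\bar\chi^l .
\label{comp}
\end{equation}
The supersymmetry transformations are $\delta\phi^i=\sqrt2\,\epsilon\chi^i$ and $\delta\chi^i=i\sqrt2\,\sigma^\mu\bar\epsilon\,\der_\mu\phi^i+\sqrt2\,\epsilon F^i$. At $Y=0$ the metric is
\begin{equation}
g_{i\bar\jmath}\,d\phi^id\bar\phi^j=\tfrac12C\,|d\Lambda+\bar z\,dz|^2+\tfrac12\ell C\,|dz|^2+h\,|dY|^2 .
\label{metric}
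\end{equation}
It is positive definite on a neighbourhood of $Y=0$, which we take as the target space. Thus there are no ghosts, the bosonic energy is positive, and propagation is causal.

By $R$-symmetry it is consistent to set $Y$ and the fermions to zero. This leaves
\begin{equation}
\cL_B=-\tfrac12C\pi^2-U(C,s)-\tfrac12\ell C\,\der\bar z\cdot\der z-\frac{\ell^2}{8C}\,(\der C)^2 .
\label{LB}
\end{equation}
With $V_\mu=C\pi_\mu$, the field equations and the energy-momentum tensor are
\begin{gather}
\der\cdot V=0,\qquad \ell\,\der\cdot(C\der z^I)+2iV\cdot\der z^I=U_s\,\delta^I_4,\qquad
\pi^2+2U_C=\ell^2\,\frac{\Box\sqrt C}{\sqrt C}-\ell\,\der\bar z\cdot\der z ,
\label{eom}\\
T_{\mu\nu}=C\pi_\mu\pi_\nu+\ell C\re(\der_\mu\bar z\,\der_\nu z)+\frac{\ell^2}{4C}\,\der_\mu C\,\der_\nu C+\eta_{\mu\nu}\,\cL_B .
\label{T}
\end{gather}
At $\ell=0$ these are the equations for the body of (\ref{Lf}). By (\ref{U}) they give
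\begin{equation}
\pi_\mu=wu_\mu,\qquad V_\mu=\rho u_\mu,\qquad u^2=-1,\qquad T_{\mu\nu}=(\gve+p)\,u_\mu u_\nu+p\,\eta_{\mu\nu},
\label{pf}
\end{equation}
with $V$ and $T$ conserved and $u\cdot\der s=0$. The limit is singular, since $\ell$ multiplies highest derivatives in (\ref{eom}), and the fermionic couplings in (\ref{comp}) contain inverse powers of $\ell$. We first find variables in which the action is regular. We then construct a solution as a formal series, and finally correct it to an exact one.

The regular variables are obtained by the method of Ivanov and Kapustnikov \cite{ik}. Let a vertical bar denote evaluation at $\gth=\gl(x)$, $\bar\gth=\bar\gl(x)$. For each chiral superfield $\Phi$ define covariant components $\phi=\Phi|$, $\sqrt2\chi=D\Phi|$ and $F=-\frac14D^2\Phi|$. The component symbols have this meaning until we return to (\ref{comp}); in particular $\psi=0$. With $\nabla_a=(A^{-1})_a{}^\mu\der_\mu$, the chain rule for any superfield $X$ reads
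\[
\nabla_a(X|)=(\der_aX)|+\nabla_a\gl\,DX|+\nabla_a\bar\gl\,\bar DX| .
\]
If $d_a$ denotes differentiation before evaluation, it follows that
\begin{equation}
\begin{gathered}
d_a\phi=\nabla_a\phi-\sqrt2\,\nabla_a\gl\,\chi,\qquad
d_a\chi=\nabla_a\chi-\sqrt2\,F\,\nabla_a\gl-i\sqrt2\,\sigma^b\nabla_a\bar\gl\;d_b\phi,\\
d_ad_b\phi=\nabla_ad_b\phi-\sqrt2\,\nabla_a\gl\;d_b\chi .
\end{gathered}
\label{d}
\end{equation}
The value of $\Phi$ at the point $(x+i\gth\sigma\bar\gl-i\gl\sigma\bar\gth,\ \gth+\gl,\ \bar\gth+\bar\gl)$ is
\begin{equation}
\hat\Phi=e^{\gth D+\bar\gth\bar D}\,\Phi\big|
=\phi+\sqrt2\,\gth\chi+\gth\gth F+i\gth\sigma^a\bar\gth\,d_a\phi-\frac{i}{\sqrt2}\,\gth\gth\,d_a\chi\,\sigma^a\bar\gth+\frac14\,\gth\gth\bar\gth\bar\gth\,d^ad_a\phi .
\label{hat}
\end{equation}
Setting $\gth=-\gl$ here, and in the analogous expansions of $D\Phi$ and $D^2\Phi$, returns the ordinary components. Conversely, in terms of ordinary components the equation for $\gl$ is $\sqrt2\psi+2F\gl+2i\sigma^\mu\bar\gl\,\der_\mu Y+\dots=0$. It is solved uniquely by finitely many iterations near any configuration in which $Y$ has zero body and $F$ has non-zero body. The change of variables is thus local and invertible, and the two sets of field equations are related by differential operators.

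Changing the integration variables in the same way gives
\begin{equation}
S=\int d^4x\left[\int d^4\gth\,\det\!\left(A+i\gth\sigma\der\bar\gl-i\der\gl\,\sigma\bar\gth\right)\cK(\hat\Phi,\hat{\bar\Phi})
+\Big(\int d^2\gth\,\det\!\left(A+2i\gth\sigma\der\bar\gl\right)(Y+\gth\gth F)+{\rm c.c.}\Big)\right].
\label{Shat}
\end{equation}
The first Jacobian is computed by shifting $\gth$ at fixed $x$, and then $x$ at fixed shifted $\gth$. The second follows likewise from the chiral coordinate $x+i\gl\sigma\bar\gl+2i\gth\sigma\bar\gl$.

We now trade $\re\Lambda$ for $c$, and substitute
\begin{equation}
\gth=\sqrt\ell\,\vt,\qquad Y=\ell y,\qquad \chi_\Lambda+\bar z\eta=\sqrt\ell\,\xi,\qquad F_\Lambda+\bar zF_z=f,\qquad F_z=H/\sqrt\ell .
\label{scale}
\end{equation}
Equations (\ref{d}) and (\ref{hat}) then give
\begin{equation}
\begin{aligned}
\hat Y&=\ell\,(y+\vt\vt F)+O(\ell^{3/2}),\\
\hat Z-z&=\sqrt\ell\,(\sqrt2\,\vt\eta+\vt\vt H)+O(\ell),\\
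\hat\Lambda-\Lambda+\bar z(\hat Z-z)&=\ell\,(\sqrt2\,\vt\xi+\vt\vt f-\vt\sigma^a\bar\vt\,\hat\pi_a)+O(\ell^{3/2}),
\end{aligned}
\end{equation}
where all remainders are polynomials in $\sqrt\ell$. In the last line we used that the auxiliary fields enter $d_a\chi_\Lambda+\bar z\,d_a\eta$ only through $f$. Consequently $\hat s=s+O(\sqrt\ell)$, and
\begin{equation}
\hat c=c-2\,\vt\sigma^a\bar\vt\,\hat\pi_a+\left(\sqrt2\,\vt\xi+\vt\vt f+{\rm c.c.}\right)+\left|\sqrt2\,\vt\eta+\vt\vt H\right|^2+O(\sqrt\ell).
\end{equation}
Each term of $\cK$ carries a factor $\ell^2$, which cancels against $d^4\gth=\ell^{-2}d^4\vt$, and both Jacobians equal $\det A+O(\sqrt\ell)$. The lagrangean is therefore a polynomial in $\sqrt\ell$, with coefficients that are smooth in the fields and finitely many of their derivatives. Its value at $\ell=0$ is
\begin{equation}
\begin{aligned}
\cL^{(0)}=\det A\,\Big[&-\tfrac12C\hat\pi^2+h|F|^2+F+\bar F-\tfrac12C\,\hat\pi_a\left(\xi\sigma^a\bar\xi+\eta\sigma^a\bar\eta\right)+\tfrac12C\left(|f|^2+|H|^2\right)\\
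&+h_c\left(y\bar Ff+{\rm c.c.}\right)-\left(h_{cc}\,\hat\pi^2+4k|F|^2\right)|y|^2+\dots\Big],
\end{aligned}
\label{L0}
\end{equation}
where the dots are at least cubic in the heavy fields $(\xi,\eta,f,H,y)$. Thus any solution of (\ref{Lf}) solves the equations of (\ref{L0}), with $F=-U$ and vanishing heavy fields.

Next we extend this solution to a formal power series in $\sqrt\ell$. At each order one must solve the linearized equations of (\ref{L0}) with a known smooth source. These are triangular in the Grassmann degree, so it suffices to solve the linearization about the body. That problem splits into three parts.

The heavy fields and $F$ obey algebraic equations. Those for $F$ and $H$ are clearly solvable, and those for $\xi$ and $\eta$ are solvable because $\pi$ is time-like. From (\ref{U}) one has $2U^2h_c=-Cw^2$. The hermitean form in $(f,y)$ therefore has determinant
\[
\tfrac12C\,(w^2h_{cc}-4kU^2)-h_c^2U^2=-\tfrac12Cm^2\neq0 .
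\]

The phonino has the quadratic lagrangean $iT^\mu{}_a(\gl\sigma^a\der_\mu\bar\gl-\der_\mu\gl\,\sigma^a\bar\gl)$, with $T$ given by (\ref{pf}). As $T$ is conserved, its equation is
\begin{equation}
T^\mu{}_a\,\bar\sigma^a\der_\mu\gl={\rm source}.
\label{phonino}
\end{equation}
By (\ref{eos}), $T^{0a}T^0{}_a=-(\gve^2-p^2)(u^0)^2-p^2<0$, so the hermitean matrix multiplying $\der_0\gl$ is definite. The system is symmetric hyperbolic, and has a smooth solution on $M$ for any smooth source and initial data.

For the fluid scalars put $\gamma=\delta C$, $\zeta=\delta z$, $\tau=\re\zeta^4$ and $\beta=\delta N+\im(\bar z\zeta)$. Then $\pi$ changes by $b+\im(\bar\zeta\der\zeta)$, where $b=\der\beta+2\im(\bar\zeta\der z)$. Keeping $\ell$ for later use, the quadratic part of (\ref{LB}) about any background is
\begin{equation}
\begin{aligned}
\cL_2=&-V\cdot\im(\bar\zeta\der\zeta)-\tfrac12Cb^2-\gamma\,\pi\cdot b-\tfrac12U_{CC}\gamma^2-U_{Cs}\gamma\tau-\tfrac12U_{ss}\tau^2
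-\tfrac12\ell C\,\der\bar\zeta\cdot\der\zeta-\frac{\ell^2}{8C}(\der\gamma)^2\\
&-\ell\gamma\re(\der\bar z\cdot\der\zeta)+\frac{\ell^2}{4C^2}\,\gamma\,\der C\cdot\der\gamma-\frac{\ell^2}{8C^3}\,(\der C)^2\gamma^2 .
\end{aligned}
\label{L2}
\end{equation}
At $\ell=0$ the field $\gamma$ can be eliminated algebraically. What remains has the form
\begin{equation}
G^{\mu\nu}\der_\mu\der_\nu\beta=R_1(\der\beta,\zeta,\der\zeta),\qquad V\cdot\der\zeta=R_2(\der\beta,\zeta),\qquad
G^{\mu\nu}=C\left[\eta^{\mu\nu}-(v^{-2}-1)\,u^\mu u^\nu\right],
\label{ac}
\end{equation}
where the $R_j$ are linear expressions plus smooth sources. Following \cite{cb}, apply $V\cdot\der$ to the first equation. Use the second to remove $V\cdot\der\zeta$, its derivatives, and any remaining $\der_0\zeta$. This yields
\[
(V\cdot\der)\,G^{\mu\nu}\der_\mu\der_\nu\beta=R_3(\der\beta,\der^2\beta,\zeta,\vec\nabla\zeta).
\]
The operator on the left is strictly hyperbolic, because $u$ lies inside the sound cone. The standard energy estimate \cite{horm} bounds $\sum_{j\le2}\|\der_0^j\beta\|_{H^{n+1-j}}$ by the data and the time integral of $\|R_3\|_{H^{n-1}}$. The transport equation bounds $\|\zeta\|_{H^n}$ by the data and the time integral of $\|R_2\|_{H^n}$. No derivatives are lost, so Picard iteration converges on all of $M$, for every $n$. Choose the initial value of $\der_0^2\beta$ to satisfy the first equation (\ref{ac}). That equation then holds everywhere, as its residual is constant along the flow.

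This establishes the formal series. The substitution (\ref{scale}) is invariant under a simultaneous change of sign of $\sqrt\ell$, $\xi$ and $H$. Hence only $\xi$ and $H$ need a correction at order $\sqrt\ell$, and the corrections to all other fields start at order $\ell$. By $R$-symmetry we can take the bodies of $y$, $f$ and $H$ to vanish at every order.

Call a family of functions on $M$ \emph{moderate} if each of its $C^n$ norms is bounded by some power of $1/\ell$, and \emph{negligible} if each is $O(\ell^j)$ for all $j$. By Borel's lemma the formal series is the asymptotic expansion of a family of smooth fields, and these satisfy the field equations up to negligible terms. The change of variables and its inverse are local, with moderate coefficients. We therefore obtain a moderate approximate solution of (\ref{comp}), in ordinary components, with a negligible residual. Its body has $Y=0$, and lies within $O(\ell)$ of the body $(C_0,N_0,z_0)$ of the given flow, with all derivatives.

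To correct it we need the following estimate. Linearize (\ref{comp}) about any bosonic background with the two properties just stated, whether or not it is a solution. Then the solution with zero initial data and source $r$ obeys
\begin{equation}
\sup_t\left(\|\delta\phi\|_{H^{n+1}}+\|\der_0\delta\phi\|_{H^n}+\|\delta\chi\|_{H^n}\right)\le K_n\,\ell^{-q_n}\,\sup_t\|r\|_{H^n}
\label{est}
\end{equation}
for every $n\ge0$, with constants $K_n$ and $q_n$ independent of $\ell$. The point is to exclude growth like $e^{t/\ell}$, which the size of the coefficients would allow. The fluid scalars, $Y$ and the fermions decouple, and we treat them in turn for $n=0$.

For the fluid scalars let $W=(\beta,\der\beta,\gamma,\ell\der\gamma,\zeta,\sqrt\ell\,\der\zeta)$, and let $X^\mu=C_0\pi_0^\mu$ be the current of the limiting flow. Since $V=X+O(\ell)$, we can write (\ref{L2}) as
\begin{equation}
\cL_2=-X\cdot\im(\bar\zeta\der\zeta)+Q(W).
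\label{split}
\end{equation}
Here $Q$ is a quadratic form whose coefficients and their derivatives are bounded uniformly in $\ell$. Denote the real components of $(\beta,\gamma,\zeta)$ by $\varphi$, put $\Pi^\mu=\der\cL_2/\der(\der_\mu\varphi)$, and define
\[
J^\mu=\Pi^\mu\,X\cdot\der\varphi-X^\mu\cL_2 .
\]
Using $\der\cdot X=0$, one finds that up to source terms
\begin{equation}
\der\cdot J=\Pi^\mu\,(\der_\mu X^\nu)\,\der_\nu\varphi-X^\mu\der'_\mu\cL_2 ,
\label{divJ}
\end{equation}
where $\der'$ acts on the coefficients only. The first term of (\ref{split}) is not bounded by $|W|^2$. However, it drops out of $J$, and its two contributions to (\ref{divJ}) cancel. Therefore $\der\cdot J=O(|W|^2)$.

The cross term $-\gamma\,\pi_0\cdot\der\beta$ also drops out of $J$, because $X$ is parallel to $\pi_0$. The three wave-type terms of (\ref{L2}) contribute their usual energy densities, which are positive definite since $X$ is time-like and future-directed. The term in $\gamma^2$ contributes $\frac12X^0U_{CC}\gamma^2$, which is positive by (\ref{U}). Thus $J^0$ is a uniformly positive form in $(\der\beta,\gamma,\ell\der\gamma,\sqrt\ell\,\der\zeta)$, up to terms $O(|\zeta||W|)$ and $O(\sqrt\ell\,|W|^2)$.

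To control $\zeta$ itself we use the phase rotation $\delta\zeta=-i\zeta$ at fixed $\beta$ and $\gamma$. It leaves the first term of (\ref{split}) invariant, and changes $Q$ by $O(|W|^2)$. Its Noether current therefore satisfies
\[
I^\mu=X^\mu|\zeta|^2+O(\sqrt\ell\,|W|^2),\qquad \der\cdot I=O(|W|^2),
\]
again up to source terms. Choose a constant $K$ large, and then $\ell$ small. The quantity $\cE=\int d^3x\,(J^0+KI^0+\beta^2)$ is then uniformly equivalent to $\int d^3x\,|W|^2$. Restoring the source, we have
\begin{equation}
\dot\cE\le K'\cE+K'\ell^{-1}\,\|r\|_{L^2}\sqrt{\cE},
\label{gron}
\end{equation}
with $K'$ independent of $\ell$. Gronwall's lemma gives the required bound.

For $Y$, expansion of the metric and the potential in (\ref{comp}) gives
\begin{equation}
\cL_Y=-h\,\left|\der Y+(\ln h)_i\,\der\phi^i\,Y\right|^2-\frac{{\cal M}^2}{\ell^2}\,|Y|^2,\qquad
{\cal M}^2=4kU^2+\ell^2\left[U^2g^{i\bar\jmath}h_ih_{\bar\jmath}+h\,(\ln h)_{i\bar\jmath}\,\der\phi^i\!\cdot\der\bar\phi^j\right],
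\end{equation}
with $i,j$ running over $\Lambda$ and $z$. Using (\ref{metric}) and $\pi^2=-w^2+O(\ell)$, we obtain
\[
{\cal M}^2=4kU^2+\frac{2U^2h_c^2}{C}-w^2h\,(\ln h)_{cc}+O(\ell)=m^2+\frac{w^2h_c^2}{h}+O(\ell)>0 .
\]
Hence $\sqrt h\,Y$ is a charged Klein-Gordon field with a mass of order $1/\ell$, in a background $U(1)$ field of strength $O(1/\ell)$. Its energy controls both its covariant derivative $DY$ and $Y/\ell$. The work done by the background field is $O(|DY|\,|Y|/\ell)$, and the variation of the mass contributes $O(|Y|^2/\ell^2)$. This energy therefore also obeys (\ref{gron}).

For the fermions, expand in a real basis of the Grassmann algebra. Each coefficient is a commuting spinor, and obeys
\[
i\bar\sigma^\mu{\cal D}_\mu\chi^i+g^{i\bar\jmath}\bar P_{;\bar\jmath\bar k}\,\bar\chi^k={\rm source}.
\]
Without the source, the current $-g_{i\bar\jmath}\,\bar\chi^j\bar\sigma^\mu\chi^i$ is exactly conserved. Indeed, the connection is metric, and the symmetric mass matrix drops out against the antisymmetric product of commuting spinors. The time component of this current is positive, and the eigenvalues of (\ref{metric}) lie between constant multiples of $\ell$ and of $1$. This completes (\ref{est}) for $n=0$.

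After multiplication by the inverse metric, the principal parts of the linearized equations are $\Box$ and $\bar\sigma\cdot\der$, and all other coefficients are moderate. Commuting $n$ spatial derivatives through the equations therefore produces only sources that are already bounded at level $n-1$. Thus (\ref{est}) follows by induction.

We can now construct the exact solution, by the usual argument for high-order approximations \cite{gues}. Consider first the body, with $Y=0$. In the coordinates $(C,N,z)$, the correction $\varphi$ must satisfy $L\varphi=r+{\cal N}(\varphi,\der\varphi)$. Here $L$ is the linearized operator and $r$ is negligible. The function ${\cal N}$ consists of a linear term with negligible coefficients, and of terms at least quadratic with moderate bounds. For $n\ge2$ the space $H^n(T^3)$ is an algebra. On the ball of radius $\ell^j$ in the norm (\ref{est}), the map $\varphi\mapsto L^{-1}(r+{\cal N})$ then has Lipschitz constant $O(\ell^{j-q})$, with $q$ depending only on $n$. It sends $0$ to a negligible element, so for $j>q$ and small $\ell$ it is a contraction of the ball.

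By uniqueness and persistence of regularity for semilinear wave equations, the fixed point is smooth and independent of $n$ and $j$. Since $n$ and $j$ are arbitrary, it is negligible; higher time derivatives are bounded by the equation itself.

The remaining Grassmann coefficients are found by induction on the degree. At each degree the correction obeys the equations linearized about the exact body, and these are solvable on all of $M$. The source consists of the residual and of terms containing corrections of lower degree, multiplied by moderate factors. It is negligible, and by (\ref{est}) so is the correction. The induction ends after finitely many steps. Transforming back to covariant fields, the exact solution has our formal series as its asymptotic expansion. This proves the first assertion of the theorem.

It remains to show that all flows occur. Take a smooth solution of the Euler equations, $\der\cdot(\rho u)=0$, $u\cdot\der s=0$ and $\der^\mu T_{\mu\nu}=0$, and put $\pi=wu$ and $V=\rho u$. Since $dp=\rho\,dw-\gve_s\,ds$, the last equation is equivalent to
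\begin{equation}
V^\mu\,(\der_\mu\pi_\nu-\der_\nu\pi_\mu)=\gve_s\,\der_\nu s .
\label{cl}
\end{equation}
At $t=0$ choose a constant $B>\max|\pi_i|$, and set
\begin{equation}
z^i=\sqrt{\pi_i+B}\;e^{ix^i}\quad(i=1,2,3),\qquad z^4=s,\qquad N=-B\,(x^1+x^2+x^3).
\end{equation}
The one-form $\pi'=dN+\im(\bar z\,dz)$ then has the same spatial components as $\pi$ at $t=0$. Extend $z$ and $N$ to $M$ by the transport equations $2V\cdot\der z^I=-i\gve_s\delta^I_4$ and $V\cdot\pi'=V\cdot\pi$. Then $\re z^4=s$ everywhere, and $d\pi'=\im(d\bar z\wedge dz)$ also satisfies (\ref{cl}). By Cartan's formula, $\pi-\pi'$ has vanishing Lie derivative along $V$. It vanishes initially, and hence everywhere. With $C=\rho/w$ we have obtained a solution of (\ref{eom}) at $\ell=0$, without any restriction on vorticity or helicity. Solving (\ref{phonino}) and (\ref{ac}) degree by degree extends it to a solution of (\ref{Lf}) with any initial $\gl$. This completes the proof.

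The hydrodynamical content of the theory is now explicit. On the bosonic solutions, the Noether current $V_\mu$ and the tensor (\ref{T}) take the perfect-fluid values (\ref{pf}) up to $O(\ell)$. In the limit one fermion remains, and by (\ref{phonino}) it propagates in a uniform fluid with the phonino speed $|p|/\gve$. With the fermions included, the conserved current of (\ref{Lf}) is $V^\mu=\det A\;C\,\hat\pi^a(A^{-1})_a{}^\mu$, and the $z$-equations give $V\cdot\der z^i=V\cdot\der s=0$. Hence ${\cal G}(z^i,\bar z^i,s)\,V^\mu$ is conserved for every function ${\cal G}$. The infinite set of currents, which in \cite{nhg2} required a special regime, is thus recovered up to $O(\ell)$ along every flow.

As an example, radiation with $\gve=\frac34\rho^{4/3}$ has $U=C^2/4$. It is described by
\begin{equation}
\cK=\frac{\ell^2}{2}\,C+\frac{4\,\bar YY}{C^2}-\frac{\kappa\,(\bar YY)^2}{\ell^2C^5},\qquad \kappa>32 .
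\end{equation}

The second condition (\ref{eos}) is the usual one of stability and causality. The first cannot be relaxed beyond equality. In any model of the form (\ref{comp}) with a positive metric, supersymmetry makes the potential non-negative. The bosonic energy-momentum tensor then satisfies $T_{\mu\nu}X^\mu X'^\nu\ge0$ for all future-directed causal vectors $X$ and $X'$. This inequality survives limits in the sense of distributions, and for a perfect fluid it says that $|p|\le\gve$. So no ghost-free $\sigma$-model of this type has a fluid limit with $|p|>\gve$.

The result is classical, and concerns suitably prepared initial data. It holds on any interval on which the flow is smooth, with constants that depend on the flow, and makes no statement about shocks. At finite $\ell$ the light cone is the only characteristic cone; the sound cone becomes characteristic only in the limit. It would be interesting to couple (\ref{S}) to supergravity, where the potential need not be positive and the phonino is absorbed by the gravitino. Such a model could describe a supersymmetric cosmological fluid with a prescribed equation of state.

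\end{document}
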